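# Infinitely many vortices in a slowly rotating condensate in an asymmetric trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Gross-Pitaevskii equation in a rotating harmonic trap with frequencies $\omega_1<\omega_2$. Below a rotation speed that depends only on the trap, we prove that every stationary state has infinitely many vortices, unless its chemical potential lies in an explicit countable set. The net vortex charge within a distance $R$ of the axis is of order $R^2$. For every repulsive coupling, the ground state contains vortices at all sufficiently small speeds $\Omega\neq0$, the nearest one at a distance asymptotic to $C\,\Omega^{-\omega_2/(\omega_2-\omega_1)}$. The known absence of vortices in slowly rotating symmetric traps therefore fails in asymmetric ones. We also show that the irrotational formula for the moment of inertia is not an exact law.

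---

A superfluid is expected to answer a slow rotation with a potential flow, and to admit vortices only above a critical speed. For a trapped gas this expectation concerns the whole plane, since the wave function extends to infinity. Pitaevskii asked whether vortices could be hiding in the dilute tail of the cloud while the bulk has none [1].

García-Ripoll and Pérez-García [2] described the flow in an asymmetric trap, going beyond the ideal gas of Ref. [3]. Assuming elliptic lines of constant density, they obtained a vortex-less state with phase proportional to $xy$ and angular momentum
$$\langle L_z\rangle=\Omega\,\frac{\langle x^2-y^2\rangle^2}{\langle x^2+y^2\rangle},\tag{1}$$
and they suggested that this law might be exact. The Thomas-Fermi theory of such states was developed in Ref. [4].

The rigorous results on slow rotation point in the same direction. Ignat and Millot [5] found the critical speed for vortices in the bulk. Aftalion, Jerrard and Royo-Letelier [1] proved that below it a radial trap has no vortices anywhere, and left the non-radial case open (see also Refs. [6,7]). For asymmetric traps, Guo [8] excluded vortices from a large but bounded region, for attractive gases near collapse. Infinitely many zeros are known to occur in the lowest Landau level model of fast rotation [9], where the wave function is holomorphic up to a Gaussian. Numerical work has long reported "ghost" vortices at the edge of the cloud [10], and switching between branches of decay in a magnetic field has been studied semiclassically [11].

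In this paper we treat the full equation, with no assumption on the shape of the cloud or the size of the interaction. The main results are *the growth law for the number of vortices* (Theorem 1) and *the position of the first one* (Theorem 2). The mechanism is the shift of the chemical potential by the interaction. It gives the tail a fractional power of a complex coordinate, and such a power cannot be continued around the cloud.

***The model.—*** In the rotating frame, with $\hbar=m=1$, a stationary state is a nonzero finite-energy solution of
$$H\phi+g|\phi|^2\phi=\mu\phi,\qquad H=-\tfrac12\Delta+\tfrac12(\omega_1^2x^2+\omega_2^2y^2)-\Omega L_z.\tag{2}$$
Here $g$ and $\mu$ are real and $0<\Omega<\omega_1<\omega_2$. Equivalently $H=\frac12(-i\nabla-{\bf A})^2+\frac12U$, where ${\bf A}=\Omega(-y,x)$, $U=\gamma_1^2x^2+\gamma_2^2y^2$ and $\gamma_j^2=\omega_j^2-\Omega^2$.

The linear problem is classical [12]. Put
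$$\kappa=\frac{2\Omega}{\sqrt{(\gamma_1+\gamma_2)^2+4\Omega^2}},\qquad (a,b)=\frac{(\gamma_1,\gamma_2)}{\sqrt{1-\kappa^2}},\qquad z=(X,Y)=(\sqrt a\,x,\sqrt b\,y).$$
The ground state of $H$ is $\phi_0=\exp[-\frac12(X^2+Y^2)+\frac i2\kappa(b-a)xy]$, with energy $E_0=(a+b)/2$. With $k=\kappa\sqrt{ab}$, a direct computation gives
$$\mathcal L:=\phi_0^{-1}(H-E_0)\phi_0=-\tfrac a2\partial_X^2-\tfrac b2\partial_Y^2+\mathcal D,\qquad \mathcal D=(aX-ikY)\partial_X+(bY+ikX)\partial_Y.$$
Let $\beta$ be the positive root of $k\beta^2+(b-a)\beta=k$, and define
$$\xi=X+i\beta Y,\quad \eta=Y+i\beta X,\quad \omega_-=a-\beta k,\quad \omega_+=b+\beta k,\quad q=\omega_+/\omega_->1.$$
Then $\mathcal D=\omega_-\xi\partial_\xi+\omega_+\eta\partial_\eta$. As $\Omega\to0$,
$$\beta\sim\frac{2\sqrt{\omega_1\omega_2}}{\omega_2^2-\omega_1^2}\,\Omega,\qquad \omega_-=\omega_1+O(\Omega^2),\qquad \omega_+=\omega_2+O(\Omega^2).$$

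Solutions of (2) are real analytic. Removing the common factor of their real and imaginary parts, we can write locally $\phi=p\psi$, with $p$ real and $\psi$ having at most an isolated zero. A *vortex* is a point around which $\psi$ has a nonzero winding number, its *charge*. At an isolated zero of $\phi$ this is the usual notion. Let $\mathcal N(R)$ be the total charge in the square $K_R=\{|X|,|Y|\le R\}$. Except for a discrete set of $R$, $2\pi\mathcal N(R)$ is the circulation of ${\bf v}={\rm Im}(\nabla\phi/\phi)$ around $\partial K_R$.

***Stationary states.—*** Our first result applies to ground states and excited states alike.

**Theorem 1.** *There is $\Omega_*>0$, depending only on $\omega_1$ and $\omega_2$, such that the following holds for $0<\Omega<\Omega_*$, every real $g$ and every stationary state.*

*(i) The zeros of $\phi$ outside the wedge $|X|\le11\beta|Y|$ form a bounded set.*

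*(ii) If $\mu\notin\{E_0+m\omega_-+n\omega_+:\ m\in\mathbb Z,\ n=0,1,2,\dots\}$, there are $c,C>0$ such that*
$$cR^2\le\mathcal N(R)\le CR^2\quad\text{for all large }R.\tag{3}$$

*(iii) The values of $\mu$ at which some state with $g\ge0$ violates (3) have no finite accumulation point.*

Some exceptions are necessary, as the state $\phi_0$ at $g=0$ shows. By (iii), however, the ground state obeys (3) for all small $g>0$, because its chemical potential tends to $E_0$ strictly from above. Also, the critical speed of Ref. [5] tends to zero in our units as $g\to\infty$. For strong repulsion, the whole range usually called vortex-less thus lies below $\Omega_*$.

We call a constant *uniform* if it depends only on $\omega_1,\omega_2$. Constants implied by $\lesssim$ may depend on the state. We lower $\Omega_*$ finitely many times, always by uniform conditions. To begin with we require $\beta\le1/100$ and $e^{-\omega_-T}\le1/2$, where $T=1/\omega_1$.

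Write $\phi=\phi_0w$ and $\lambda=\mu-E_0$, so that
$$(\mathcal L-\lambda)w=f,\qquad f=-g|\phi|^2w.$$
Kato's inequality and the comparison principle give $|\phi|\lesssim\exp[-\frac{1-\epsilon}2(\gamma_1x^2+\gamma_2y^2)]$ for every $\epsilon>0$. For small $\Omega$ we therefore have, on $\mathbb R^2$,
$$|w|\lesssim e^{10^{-5}|z|^2},\qquad |f|\lesssim e^{-|z|^2/2}.\tag{4}$$

We use the Segal-Bargmann transform [13],
$$\hat u(z)=\frac1\pi\int_{\mathbb R^2}u(Z)\,e^{-(z-Z)\cdot(z-Z)}\,dZ,\qquad z\in\mathbb C^2.$$
It is entire and obeys $|\hat u(z)|\le e^{|z|^2}\|u\|_{L^2(e^{-|Z|^2}dZ/\pi)}$. It turns multiplication by $X$ into $X+\frac12\partial_X$, and likewise for $Y$. Hence it turns $\mathcal L$ into $\mathcal D$:
$$(\mathcal D-\lambda)\hat w=\hat f.\tag{5}$$

Let $S_t$ be the flow $(\xi,\eta)\mapsto(e^{-\omega_-t}\xi,e^{-\omega_+t}\eta)$. Since $|\xi|^2+|\eta|^2=(1+\beta^2)|z|^2$, we have $|S_tz|\le e^{-\omega_-{\rm Re}\,t}|z|$ for ${\rm Re}\,t\ge0$. For ${\rm Re}\,t>0$ define
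$$P_tu(z)=\frac1\pi\int_{\mathbb R^2}\hat u\big(S_t(z+iZ)\big)e^{-|Z|^2}dZ,\qquad W(t,z)=e^{\lambda t}P_tw(z).\tag{6}$$
These functions are holomorphic in $(t,z)$, and (5) gives
$$\partial_tW=-e^{\lambda t}P_tf.\tag{7}$$
For real $t$ we have $P_t=e^{-t\mathcal L}$, because the two operators agree on polynomials and are continuous.

By (4), $|\hat f(z)|\lesssim\exp(|{\rm Im}\,z|^2-\frac13|{\rm Re}\,z|^2)$. Define
$$Q(z)=4\big[({\rm Im}\,\xi)^2+({\rm Im}\,\eta)^2\big]-\tfrac18\big[({\rm Re}\,\xi)^2+({\rm Re}\,\eta)^2\big].$$
For small $\beta$ we have $Q\ge2|{\rm Im}\,z|^2-\frac16|{\rm Re}\,z|^2$. It follows that
$$|\hat f(z+z')|\lesssim e^{Q(z)+2|z'|^2},\qquad |P_tf(z)|\lesssim e^{Q(S_tz)}\quad({\rm Re}\,t\ge T).\tag{8}$$

Call $z$ *tame* if $Q(S_sz)\le0$ for all $s\ge0$. Integrating (5) along the flow until it enters the unit ball, we find for some $M$
$$|\hat w(z+z')|\lesssim(1+|z|+|z'|)^Me^{2|z'|^2}\qquad(z\text{ tame},\ z'\in\mathbb C^2).\tag{9}$$
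With $r={\rm Re}\,\xi$, we will use the cones
$$\mathcal G_\pm=\{\pm r>10\max(|{\rm Im}\,\xi|,|{\rm Im}\,\eta|)\},\qquad \mathcal C=\{r>10\max(|{\rm Im}\,\xi|,|\eta|)\}\subset\mathcal G_+.$$
They are invariant under $S_s$ for $s\ge0$. On their closures $Q\le-r^2/25$, so their points are tame.

***The tail of the cloud.—*** We first continue $w$ to complex positions. Continuation to a sector is known for nonlinear oscillators [14], but we need an aperture that is independent of $g$ and of the state.

**Lemma 1.** *There are uniform $\epsilon_0,\delta_0>0$ such that $w$ extends holomorphically to the part of $\Gamma=\{|{\rm Im}\,z|<\epsilon_0|{\rm Re}\,z|\}$ where $|z|$ is large, and there*
$$|w(z)-W(T,z)|\lesssim e^{-\delta_0|z|^2}.$$

*Proof.* For real $z$, (7) gives $w-W(T)=\int_0^Te^{\lambda t}P_tf\,dt$. We have $\phi_0P_tf=e^{-t(H-E_0)}(\phi_0f)$ and $|\phi_0f|\lesssim e^{-\gamma_1x^2-\gamma_2y^2}$. By the diamagnetic inequality, $|e^{-tH}(\phi_0f)|$ is bounded by a multiple of the evolution of this Gaussian under $-\frac12\Delta+\frac12U$. That evolution is proportional to
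$$\exp\big[-\tfrac12(s_1\gamma_1x^2+s_2\gamma_2y^2)\big],\qquad s_j=\coth(\gamma_jt+{\rm arcoth}\,2).$$
For $t\le T$ the $s_j$ exceed 1 by a uniform amount. Dividing by $|\phi_0|$ proves the bound on $\mathbb R^2$ when $\kappa$ is small.

Next, add a variable $s$ and set $u({\bf r},s)=R^2e^{iR^2s}\phi(R{\bf r})$ for $\frac12<|{\bf r}|<2$. Equation (2) becomes
$$\big[(\nabla-{\bf A}\partial_s)^2+(U-2\mu R^{-2})\partial_s^2\big]u=2gR^{-2}|u|^2u.$$
For large $R$ we have $|u|\le1$ and $|2gR^{-2}|\le1$. The operator is then uniformly elliptic, with real polynomial coefficients of uniformly bounded size. The interior analyticity estimates for elliptic systems [15] give $|\partial^\nu u|\le C^{|\nu|+1}\nu!$ near $|{\bf r}|=1$, where $C$ depends only on these bounds. Hence $\phi$ extends boundedly to the far part of a cone of uniform aperture $\epsilon_1$.

In that cone $w-W(T)$ is $O(e^{M_1|z|^2})$ with uniform $M_1$. Apply the two-constants theorem to
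$$\tau\mapsto(w-W(T))\big({\rm Re}\,z+\tau\,{\rm Im}\,z/|{\rm Im}\,z|\big)$$
on the upper half-disc of radius $\epsilon_1|{\rm Re}\,z|/2$. Seen from $\tau=i|{\rm Im}\,z|$, the arc has harmonic measure $O(\epsilon_0/\epsilon_1)$. A small uniform $\epsilon_0$ gives the claim. ∎

The next lemma, a Carleman estimate of Froese-Herbst type [16], shows that the tail cannot be too thin.

**Lemma 2.** *Let $\gamma'>\gamma>0$ and $\gamma-\gamma_1^2/\gamma>2\Omega$. No stationary state satisfies $|\phi|\lesssim e^{-\gamma'x^2/2-cy^2}$ on $x>0$ with $c>0$.*

*Proof.* The function $\psi=e^{i\Omega xy}\phi$ solves
$$(\partial_x^2-p^2-U)\psi=2(g|\phi|^2-\mu)\psi,\qquad p=-i\partial_y-2\Omega x.$$
Let $\chi(x)$ be a smooth cutoff equal to 0 for $x<0$ and to 1 for $x>1$. For $\tau>0$ put $F=\gamma x^2/2+\tau x$, $G=F'$ and $v=e^F\chi\psi$. By elliptic estimates, $v$ and its derivatives decay rapidly.

Write $e^F(\partial_x^2-p^2-U)e^{-F}=\mathsf S-\mathsf A$, with symmetric part $\mathsf S=\partial_x^2+G^2-p^2-U$ and antisymmetric part $\mathsf A=2G\partial_x+\gamma$. Their commutator gives
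$$-2{\rm Re}\langle\mathsf Sv,\mathsf Av\rangle=4\gamma\|\partial_xv\|^2+\big\langle v,(4\gamma G^2-4\gamma_1^2xG+8\Omega Gp)v\big\rangle.$$
On the support of $v$ we have $0\le x\le G/\gamma$. Expanding $\langle v,\mathsf Sv\rangle$ gives $\|pv\|^2\le\|Gv\|^2+\|v\|\|\mathsf Sv\|$. Therefore
$$\|(\mathsf S-\mathsf A)v\|^2\ge4(\gamma-\gamma_1^2/\gamma-2\Omega)\|Gv\|^2-4\Omega^2\|v\|^2.$$
By the equation, the left side is $\lesssim\|v\|^2+e^{2\tau}$. Since $G\ge\tau$, we get $\|v\|\lesssim e^\tau$ as $\tau\to\infty$. Thus $\phi=0$ for $x>1$, and everywhere by analyticity. ∎

We can now find the tail away from the $y$ axis. Let $\alpha_j=(\lambda-j\omega_+)/\omega_-$.

**Lemma 3.** *There are an integer $n\ge0$ and a number $c_n\ne0$ such that, with $\alpha=\alpha_n$ and $d=\alpha+n$,*
$$R^{-d}W(t,Rz)\to c_ne^{\lambda t}(e^{-\omega_-t}\xi)^\alpha(e^{-\omega_+t}\eta)^n\qquad({\rm Re}\,t\ge T,\ S_tz\in\mathcal C),\tag{10}$$
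$$R^{-d}w(Rz)\to c_n\xi^\alpha\eta^n\qquad(z\in\mathcal G_+\cap\Gamma),\tag{11}$$
*locally uniformly as $R\to\infty$. Powers take their principal values.*

*Proof.* Expand $\hat w=\sum w_j(\xi)\eta^j$ and $\hat f=\sum f_j(\xi)\eta^j$, and work in $\mathcal C$ with $r\ge1$. By (5), $\omega_-(\xi w_j'-\alpha_jw_j)=f_j$. Cauchy's inequality and (8) give $|f_j(s\xi)|\lesssim(10/r)^je^{-s^2r^2/25}$ for $s\ge1$, with a constant independent of $j$. Hence, for certain constants $c_j$,
$$w_j(\xi)=c_j\xi^{\alpha_j}-\frac1{\omega_-}\int_1^\infty s^{-\alpha_j-1}f_j(s\xi)\,ds.\tag{12}$$

Write $\hat w=\sum_{j<J}w_j\eta^j+\eta^Jh_J$. The entire function $h_J$ solves (5) with $\lambda$ replaced by $\omega_-\alpha_J$. Its source is the corresponding remainder of $\hat f$, which is $O(e^{-r^2/25})$ by the maximum principle in $\eta$. Integrating along the flow from $r=1$, we obtain
$$h_J=O(r^{\alpha_J}).\tag{13}$$

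Suppose that every $c_j$ vanishes. For $jq\le r^2/25$ we have $s^{jq}\le e^{s^2r^2/50}$, so (12) gives $|w_j|\lesssim(10/r)^je^{-r^2/50}$. For all $j$, (13) with $J=0$ gives $|w_j|\lesssim(10/r)^jr^{\alpha_0}$. Summing the series, we find $|\hat w|\lesssim e^{-\delta r^2}$ on $\mathcal C\cap\{|\eta|\le r/20\}$, with uniform $\delta>0$.

Now take a real $z$ with $|Y|\le X/100$. In (6) with $t=T$, the points with $|Z|\le X/100$ lie in this smaller cone. For the remaining $Z$, (9) bounds the integrand by a polynomial times $e^{-|Z|^2/2}$. With Lemma 1, this gives $|w|\lesssim e^{-\delta'X^2}$ in the sector, with uniform $\delta'>0$. In the rest of the half-plane $X>0$ we use (4) and $Y^2/4\ge X^2/40000$. Altogether,
$$|\phi|\lesssim e^{-(1+\delta'')X^2/2-Y^2/8}\qquad(X>0),$$
with uniform $\delta''>0$. For small $\Omega$ this contradicts Lemma 2, taken with $\gamma=(1+\delta''/2)\gamma_1$.

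So there is a least $n$ with $c_n\ne0$. Equations (12) and (13), with $J=n+1$, give $R^{-d}\hat w(Rz)\to c_n\xi^\alpha\eta^n$ locally uniformly in $\mathcal C$. Insert this in (6). The region $|Z|>\epsilon R$ is negligible by (9), and dominated convergence on the rest proves (10).

Finally, a compact subset of $\mathcal G_+\cap\Gamma$ is carried into $\mathcal C$ by $S_t$ for some real $t\ge T$. By Lemma 1, (7) and (8), $w(Rz)-W(t,Rz)$ is exponentially small there. This proves (11). ∎

The reflected function $\phi(-{\bf r})$ is also a stationary state. Denoting its data by primes, we have
$$R^{-d'}w(Rz)\to c'(-\xi)^{\alpha'}(-\eta)^{n'}\qquad(z\in\mathcal G_-\cap\Gamma).\tag{14}$$
The real unit vectors with $|X|\ge11\beta|Y|$ form a compact subset of $\mathcal G_+\cup\mathcal G_-$ on which $\xi\eta\ne0$. This proves Theorem 1(i).

***Circulation far from the axis.—*** The phase of $\phi_0$ is single valued, so we may compute the circulation with $w$. By (11) and (14), the vertical sides of $K_R$ contribute $O(1)$. On the horizontal sides we count zeros after complexifying, as is done for nodal sets [17].

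Assume $3\beta<\epsilon_0$, and parametrize the complex line $Y=1$ by its coordinate $\xi$:
$$z(\xi)=(\xi-i\beta,1),\qquad \eta=1+\beta^2+i\beta\xi,\qquad F_R(\xi)=w(Rz(\xi)).$$
Consider the rectangle $\Pi=\{|{\rm Re}\,\xi|\le1,\ 0\le{\rm Im}\,\xi\le\beta\}$. Its top edge corresponds to the top side of $K_R$. Its other three edges, apart from the point $\xi=0$, are mapped into $\mathcal G_\pm\cap\Gamma$. The point $z(0)$ is tame, so Lemma 1, (6) and (9) give
$$|F_R(\xi)|\lesssim R^Me^{2R^2|\xi|^2}\qquad(|{\rm Re}\,\xi|<2,\ |{\rm Im}\,\xi|<2\beta).\tag{15}$$

We claim that the argument of $F_R$ varies by $o(R^2)$ along these three edges. If necessary, raise the bottom edge by less than $1/R$ to avoid zeros. Fix a small $\ell>0$. Outside $|{\rm Re}\,\xi|\le\ell$ the variation is $O(1)$, by (11) and (14).

On the remaining segment we use Backlund's argument. Divide $F_R$ by its value at the right end of the segment, which is at least a constant times $R^d$ in modulus. The variation is at most $\pi$ times one plus the number of zeros of the real part. By reflection, this real part extends holomorphically to a disc of radius $4\ell$ about the right end. Jensen's formula and (15) bound the number of its zeros on the segment by $C\ell^2R^2+O(\log R)$, with $C$ absolute. Since $\ell$ is arbitrary, the claim follows.

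Let $\nu_R$ be the number of zeros of $F_R$ in this rectangle, those on the top edge having weight $1/2$. Let $\nu_R'$ be the same number for $\phi(-{\bf r})$. The argument principle gives
$$\mathcal N(R)=\nu_R+\nu'_R+o(R^2).\tag{16}$$
We may ignore the discrete set of $R$ excluded earlier, since $\mathcal N$ is a right-continuous step function. Jensen's formula, (15) and $|F_R(1)|\gtrsim R^d$ give $\nu_R\lesssim R^2$, and likewise $\nu_R'\lesssim R^2$. This is the upper bound in (3).

Neither term in (16) is negative, so there can be no cancellation. The lower bound comes from the following lemma.

**Lemma 4.** *If $\liminf\nu_R/R^2=0$, then $n'=n$ and $(-1)^nc'=e^{i\pi\alpha}c_n$.*

*Proof.* Let $\Pi'=\{|{\rm Re}\,\xi|<1,\ \beta/4<{\rm Im}\,\xi<\beta\}$. We continue the right-hand tail across $\Pi'$ by making the time complex:
$$G_R(\xi)=W\big(t(\xi),Rz(\xi)\big),\qquad t(\xi)=t_1+\omega_-^{-1}\log\xi.$$
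The point $S_{t(\xi)}z(\xi)$ has coordinates $(e^{-\omega_-t_1},\,e^{-\omega_+t_1}\xi^{-q}\eta)$. For a large fixed $t_1$ it stays in a compact subset of $\mathcal C$, and ${\rm Re}\,t(\xi)\ge T$. By (10),
$$R^{-d}G_R\to c_n\xi^\alpha\eta^n\quad\text{uniformly on }\Pi',\qquad 0<\arg\xi<\pi.\tag{17}$$

For ${\rm Re}\,\xi\ge1/2$, integrate (7) from $T$ to ${\rm Re}\,t(\xi)$ and then vertically to $t(\xi)$. Along this path $S_tz(\xi)$ stays in a compact subset of $\mathcal G_+$. By (8) and Lemma 1, $F_R-G_R$ is exponentially small. Thus $u=F_R/G_R$ is holomorphic in $\Pi'$ and satisfies, for some $C,\delta>0$,
$$|u|\le e^{CR^2}\ \text{ in }\Pi',\qquad |u-1|\le e^{-\delta R^2}\ \text{ for }{\rm Re}\,\xi\ge1/2.$$

Write $u=Be^\theta$, where $B$ is the finite Blaschke product of the domain $\Pi'$ formed with the zeros $\xi_j$ of $u$. There are at most $\nu_R$ of them. We have ${\rm Re}\,\theta\le CR^2$ everywhere and ${\rm Re}\,\theta\ge-1$ for ${\rm Re}\,\xi\ge1/2$. Harnack's inequality then gives $\theta'=O(R^2)$ on compact sets.

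The holomorphic function $Bu'/u=B'+B\theta'$ is therefore $O(R^2)$ on compact sets and exponentially small on a fixed disc. By the two-constants theorem, there is $\delta_1>0$ such that
$$|Bu'/u|\lesssim e^{-\delta_1R^2}\quad\text{on }K=\{|{\rm Re}\,\xi|\le3/4,\ \beta/2\le{\rm Im}\,\xi\le3\beta/4\}.$$

On $K$, each factor of $B$ has modulus at least a fixed constant times $|{\rm Im}\,\xi-{\rm Im}\,\xi_j|$. Averaging the logarithm of this bound over the height, we find a horizontal segment crossing $K$ on which $|B|\ge e^{-C_1\nu_R}$, with $C_1$ independent of $R$.

Along a sequence with $\nu_R=o(R^2)$, the logarithmic derivative $u'/u$ tends uniformly to zero on this segment. So $u\to1$ at its left end. At that end, (14) and (17) give
$$u=R^{d'-d}\,\frac{c'(-\xi)^{\alpha'}(-\eta)^{n'}}{c_n\xi^\alpha\eta^n}\,(1+o(1)).$$
Hence $d'=d$. Since $d=\alpha_0-n(q-1)$, this means $n'=n$ and $\alpha'=\alpha$. The relation $\xi^\alpha=e^{i\pi\alpha}(-\xi)^\alpha$ completes the proof. ∎

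Suppose that the lower bound in (3) fails. By (16), Lemma 4 applies to both $\phi({\bf r})$ and $\phi(-{\bf r})$, and gives
$$(-1)^nc'=e^{i\pi\alpha}c_n,\qquad(-1)^nc_n=e^{i\pi\alpha}c'.$$
Multiplying these relations yields $e^{2\pi i\alpha}=1$. We have shown that
$$\text{(3) holds whenever }\alpha_n\notin\mathbb Z.\tag{18}$$
As $\mu=E_0+\alpha_n\omega_-+n\omega_+$, Theorem 1(ii) follows.

For (iii), suppose that states with $g\ge0$ and distinct, bounded chemical potentials violate (3). Rescale $g$ so that they have unit norm. The identity $\mu=\langle H\rangle+g\int|\phi|^4$ bounds them in the energy space. It follows that $\int|\phi|^4$ is bounded below, and so $g$ is bounded. A subsequence then converges to a stationary state, with common constants in (4).

By (12) at $\xi=1$, each $c_j$ converges along this subsequence. Lemma 3 applied to the limit shows that the indices $n$ stay bounded. By (18), only finitely many values of $\mu$ are then available, a contradiction. Theorem 1 is proved.

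***Position of the first vortex.—*** We now fix $g>0$ and consider ground states, the minimizers of the energy at unit norm. In this case we can locate the vortices, and no coupling is exceptional.

**Theorem 2.** *For every $g>0$ there is $\sigma>0$ with the following property. For all small $\Omega>0$ every ground state has vortices. As $\Omega\to0$, the distances from the axis to its nearest zero and to its nearest vortex are both asymptotic to*
$$\frac1{\sqrt{\omega_2}}\left[\frac{\sigma\,(\omega_2^2-\omega_1^2)}{2\sqrt{\omega_1\omega_2}\;\Omega}\right]^{\omega_2/(\omega_2-\omega_1)}.\tag{19}$$
*Moreover, for all but countably many $g$, the ground states obey (3) for all small $\Omega>0$.*

*Proof.* At $\Omega=0$ the ground state $\phi_*$ is unique up to a phase, positive and even in each variable [18]. We mark its data by a star. For it, $\xi=X$, $\eta=Y$ and $\alpha_*=\lambda_*/\omega_1>0$. By compactness, the ground states converge to $\phi_*$ as $\Omega\to0$, after a choice of phase. The constants in (4), (8) and the real-plane part of Lemma 1 can be taken independent of $\Omega$.

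Using the flow at $\Omega=0$, define the far field
$$\mathcal F(z)=\lim_{\tau\to\infty}e^{-\lambda_*\tau}\hat w_*(S_{-\tau}z)=\hat w_*(z)+\int_0^\infty e^{-\lambda_*\tau}\hat f_*(S_{-\tau}z)\,d\tau.\tag{20}$$
By (8), $\mathcal F(\xi,\eta)$ is defined and continuous for real $\eta$, provided that $\eta\ne0$ or $|{\rm Im}\,\xi|<|{\rm Re}\,\xi|/10$. It satisfies $\mathcal F(s\xi,s^{q_*}\eta)=s^{\alpha_*}\mathcal F(\xi,\eta)$ for $s>0$.

This function is positive at real points $z\neq0$. Indeed, outside a large disc we have $\mathcal Lw_*=(\lambda_*-g\phi_*^2)w_*\ge0$ and $\mathcal L|z|^2>0$. The minimum principle for $w_*+\epsilon|z|^2$ shows that $\inf w_*>0$, so $\inf_{\mathbb R^2}\hat w_*>0$ and $\mathcal F\ge0$. If $\mathcal F(z)$ vanished, (20) and (8) would give $\hat w_*(S_{-\tau}z)\to0$, which is impossible.

The function $\Psi(\zeta)=\mathcal F(\zeta,1)$ is entire, even and positive on the real axis. It has finite order, because $Q(s\zeta,s^{q_*})\le4s^2|\zeta|^2-s^{2q_*}/8$. By homogeneity, $\Psi(\zeta)\sim\mathcal F(1,0)|{\rm Re}\,\zeta|^{\alpha_*}$ at both ends of any horizontal strip. If $\Psi$ had no zeros, Hadamard's theorem would make it the exponential of a real polynomial, contradicting this power law. So $\Psi$ has zeros. They are non-real, come in conjugate pairs, and are finite in number in each strip. We set
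$$\sigma=\min\{|{\rm Im}\,\zeta|:\ \Psi(\zeta)=0\}>0.$$

Now let $\Omega\to0$ and let real points $z\to\infty$, with $\beta|Y|^{1-1/q}$ bounded. Define $t_0\to\infty$ by $\max(e^{-\omega_-t_0}|X|,e^{-\omega_+t_0}|Y|)=1$. The coordinates $(\xi_0,\eta_0)$ of $S_{t_0}z$ satisfy
$$|{\rm Im}\,\eta_0|\le\beta,\qquad|{\rm Im}\,\xi_0|=\beta|Y|^{1-1/q}|{\rm Re}\,\eta_0|^{1/q}.\tag{21}$$
Along a subsequence they converge to $(\xi_\infty,\eta_\infty)$. Here $\eta_\infty$ is real, and $\xi_\infty=\pm1$ if $\eta_\infty=0$. By Lemma 1 and (7),
$$e^{-\lambda t_0}w(z)=P_{t_0}w(z)+\int_0^{t_0-T}e^{-\lambda\tau}P_{t_0-\tau}f(z)\,d\tau+o(1).$$

If $\eta_\infty\ne0$, then $Q(S_{t_0-\tau}z)\le Ce^{2\omega_-\tau}-ce^{2\omega_+\tau}$. If $\eta_\infty=0$, then eventually $z\in\mathcal G_\pm$ and $Q(S_{t_0-\tau}z)\le-e^{2\omega_-\tau}/25$. In both cases (8) justifies dominated convergence, and (6) gives
$$e^{-\lambda t_0}w(z)\to\mathcal F(\xi_\infty,\eta_\infty).\tag{22}$$

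Consider any sequence of zeros of $w$ as $\Omega\to0$. They leave every bounded set, since $\phi_*>0$. If $\limsup\beta|Y|^{1-1/q}<\sigma$, then (21) and (22) produce either a real zero of $\mathcal F$ or a zero of $\Psi$ with $|{\rm Im}\,\zeta|<\sigma$. Neither exists.

Conversely, the map $(X,Y)\mapsto\zeta=(X+i\beta Y)/Y^{1/q}$ is an orientation-preserving diffeomorphism of the upper half-plane. Equation (22) and homogeneity give
$$Y^{-\lambda/\omega_+}w(X,Y)\to\Psi(\zeta)\qquad\text{locally uniformly in }{\rm Im}\,\zeta>0.\tag{23}$$
Winding numbers pass to the limit. Each zero of $\Psi$ in the upper half-plane therefore gives vortices whose total charge is its multiplicity, located at $Y\sim({\rm Im}\,\zeta/\beta)^{q/(q-1)}$ and $X=O(Y^{1/q})$. Since $q=\omega_2/\omega_1+O(\Omega^2)$, we obtain (19).

Finally, (12) and (20) show that $c_0\to\mathcal F(1,0)>0$. So $n=0$ for small $\Omega$, and $\alpha\to\alpha_*$. If $\alpha_*\notin\mathbb Z$, then (18) applies. The map $g\mapsto\mu_*$ is injective, because $\sqrt g\,\phi_*$ is the unique positive finite-energy solution of $Hu+u^3=\mu_*u$ [18]. Only countably many $g$ are thus excluded. ∎

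***Moment of inertia.—*** The elliptic picture also fails in the bulk, already at first order in $\Omega$. That a trial phase bounds the moment of inertia from below is a standard variational fact. The point here is that the bound is never attained.

**Proposition 3.** *For every $g>0$,*
$$I:=\lim_{\Omega\to0}\frac{\langle L_z\rangle}{\Omega}>\frac{\langle x^2-y^2\rangle^2}{\langle x^2+y^2\rangle},$$
*where the moments on the right are those of $\rho=\phi_*^2$.*

*Proof.* At $\Omega=0$, the operator $H+g\rho-\mu_*$ is nonnegative with kernel spanned by $\phi_*$, and $H+3g\rho-\mu_*$ is positive. The implicit function theorem gives $\phi=\phi_*(1+i\Omega\Theta)+O(\Omega^2)$, with $\Theta$ real and
$$\nabla\cdot[\rho(\nabla\Theta-{\bf r}^\perp)]=0,\qquad{\bf r}^\perp=(-y,x).$$
Testing this equation with $\Theta$ and with $xy$, we find
$$I=\int\rho|\nabla\Theta|^2=\frac{\langle x^2-y^2\rangle^2}{\langle x^2+y^2\rangle}+\int\rho\,|\nabla(\Theta-k_0xy)|^2,\qquad k_0=\frac{\langle x^2-y^2\rangle}{\langle x^2+y^2\rangle}.$$

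Suppose that the last integral vanishes. Then $\rho$ is constant along the field $k_0\nabla(xy)-{\bf r}^\perp$. So $\phi_*=\Phi(A_1x^2+A_2y^2)$, with $A_{1,2}=1\mp k_0>0$. Subtracting the restrictions of (2) to the two axes gives
$$4(A_1-A_2)\Phi''=(\omega_1^2/A_1-\omega_2^2/A_2)\Phi.$$
If $A_1=A_2$, this forces $\omega_1=\omega_2$. Otherwise $\Phi$ is a decaying exponential, and (2) makes the Gaussian $g\phi_*^2$ equal to a polynomial. Both cases are impossible. ∎

***Conclusions.—*** In an asymmetric harmonic trap, a repulsive condensate has no vortex-free range of rotation speeds. Vortices come in from infinity along the tightly confined axis as soon as the trap turns, at the distance (19). Apart from exceptional chemical potentials there are infinitely many of them, with the growth law (3). This answers Pitaevskii's question for these traps in the sense opposite to the radial case [1], and it determines the size of the vortex-free region at slow rotation. The first vortices lie where the density is exponentially small, so there is no conflict with the bulk theory [5] or with the usefulness of (1) as an approximation. Equation (1) is nevertheless not exact.

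The threshold $\Omega_*$ obtained here is not explicit. We have not proved (3) for $\Omega_*\le\Omega<\omega_1$, nor decided whether an interacting state can violate it at an exceptional chemical potential.

---

**References**

[1] A. Aftalion, R. L. Jerrard and J. Royo-Letelier, J. Funct. Anal. **260**, 2387 (2011); arXiv:1008.4801.

[2] J. J. García-Ripoll and V. M. Pérez-García, arXiv:cond-mat/0003451.

[3] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).

[4] A. A. Svidzinsky and A. L. Fetter, arXiv:cond-mat/9906182; A. Recati, F. Zambelli and S. Stringari, Phys. Rev. Lett. **86**, 377 (2001).

[5] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[6] Y. Guo, Y. Luo and W. Yang, arXiv:1901.09619; Y. Guo, Y. Luo and S. Peng, arXiv:2106.14369.

[7] G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

[8] Y. Guo, arXiv:2010.05592.

[9] A. Aftalion, X. Blanc and F. Nier, J. Funct. Anal. **241**, 661 (2006); P. Gérard, P. Germain and L. Thomann, arXiv:1709.04276.

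[10] M. Tsubota, K. Kasamatsu and M. Ueda, Phys. Rev. A **65**, 023603 (2002).

[11] T. Sharpee, M. I. Dykman and P. M. Platzman, Phys. Rev. A **65**, 032122 (2002).

[12] M. Linn, M. Niemeyer and A. L. Fetter, Phys. Rev. A **64**, 023602 (2001); A. L. Fetter, Phys. Rev. A **75**, 013620 (2007).

[13] V. Bargmann, Comm. Pure Appl. Math. **14**, 187 (1961).

[14] M. Cappiello and F. Nicola, arXiv:1104.2139.

[15] C. B. Morrey, Amer. J. Math. **80**, 198 (1958); A. Friedman, J. Math. Mech. **7**, 43 (1958). For a short majorant proof in the scalar case see S. Blatt, arXiv:2009.08762.

[16] R. Froese and I. Herbst, Comm. Math. Phys. **87**, 429 (1982).

[17] J. A. Toth and S. Zelditch, J. Differential Geom. **81**, 649 (2009); Y. Canzani and J. A. Toth, arXiv:1502.00732.

[18] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000). The uniqueness argument for positive solutions is that of H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
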